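\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cond}[1]{\ensuremath{(\mathrm{#1})}}

\begin{document}
\title[Resistance and heat kernels]{Resistance Conditions and Heat Kernel Estimates under Inhomogeneous Scaling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chang and Liu which characterizes sub-Gaussian heat kernel estimates by resistance estimates when the time scale $W(x,r)$ depends on the position. One test function gives the exponential decay of the resolvent kernel, and a bound on the time derivative turns this decay into the pointwise upper estimate. The proof uses no Faber--Krahn, mean value or cutoff Sobolev inequality, and no exit time or tail estimate. It also shows that the hypotheses of reverse volume doubling and parabolicity are unnecessary. On compact spaces the original statement needs a correction: conservativeness must be added to the heat kernel side.
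\end{abstract}

\subjclass[2020]{Primary: 35K08; Secondary: 31C25, 28A80.}
\keywords{Heat kernel, effective resistance, scaling function, Dirichlet form}
\maketitle
\tableofcontents

\section{Background and Motivation}

Sub-Gaussian heat kernel estimates go back to the work of Barlow and Perkins \cite{BP} on the Sierpi\'nski gasket. On strongly recurrent spaces, such as the gasket, they are decided by the volumes of balls and the effective resistances between points. This principle was developed for graphs by Telcs \cite{Te} and by Barlow, Coulhon and Kumagai \cite{BCK}, for resistance forms by Kumagai \cite{Ku} and Kigami \cite{Ki}, and for regular Dirichlet forms by Grigor'yan, Hu and Lau \cite[Section 6]{GHL14}. Chang and Liu \cite[Theorem 2.14]{CL} formulated it for a time scale
\[
W(x,r)\asymp F(x,r)V(x,r),
\]
where both the resistance scale $F$ and the volume $V$ may vary with $x$. In the terminology of Section \ref{sec2}, their theorem reads
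\begin{equation}\label{CL}
\cond{Para}+\cond{R}+\cond{sloc}\ \Leftrightarrow\ \cond{UE_{exp}}+\cond{NLE},
\end{equation}
with a full lower estimate under the chain condition.

The difficult part is the upper estimate. In \cite{CL}, resistance bounds give estimates of Green functions in balls, these give a survival estimate, and the survival estimate gives a tail estimate for the semigroup. The on-diagonal bound comes from a Faber--Krahn inequality and the mean value theory of \cite{GHH}. A summation over annuli then combines it with the tail estimate.

Other routes are available. One can establish a cutoff Sobolev inequality, as in Yang \cite{Ya} or, in great generality, Eriksson-Bique \cite{EB}, and then invoke the general characterization of heat kernel bounds by that inequality. For $W=r^\beta$, Li and Sun \cite{LS} and Gao, Song, Yu and Zhang \cite{GSYZ} deduce the upper estimate from the near-diagonal lower estimate, by way of a tail estimate. For position-dependent scales, Chang \cite{Ch} obtains matching bounds from diagonal and survival estimates, again through tails.

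This paper proves the theorem directly. Besides textbook properties of Dirichlet forms, it rests on two observations.
\begin{itemize}
\item \textbf{One test function gives the decay.} Let $0\le u\le1$ be $\lambda$-harmonic in a ball, and let $\phi$ be a cutoff function in that ball which equals $1$ at the center. Then $v=(u+\phi-1)_+$ agrees with $u$ at the center, and
\[
\E(v)+\lambda\|v\|_2^2\le\E(\phi).
\]
If the ball is large for the time $1/\lambda$, the Morrey inequality forces $u\le1/2$ at the center (Lemma \ref{key}).
\item \textbf{The resolvent kernel controls the heat kernel pointwise.} The function $s\mapsto p_s(x,y)$ is non-negative, and the spectral theorem bounds its derivative. It cannot be large at time $t$ if its Laplace transform is small (Lemma \ref{upper}). This costs a square root, which changes only the constant in the exponent.
\end{itemize}
Together these replace the passage through Green functions in balls, survival estimates, tail estimates and the summation over annuli.

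The first is a truncation in the manner of De Giorgi and Stampacchia, and the second is an interpolation inequality of Landau type. Our contribution is their use in this problem. The other ingredients are known, and we include their proofs. The cutoff functions are those of \cite[Lemma 2.4]{BCK}. Obtaining continuity and near-diagonal bounds from the resistance inequality follows \cite{BCK,Ku,Ki}. Iterating a one-step bound for $\lambda$-harmonic functions, and then choosing $\lambda$, is the method of Grigor'yan and Hu \cite{GH}. For pointwise resolvent estimates on fractals, see also Rogers \cite{Ro}. The converse implication adapts \cite{GHL03,GHL14}, as does \cite{CL}, and the full lower estimate is the classical chaining argument (see \cite[Section 6]{GT}).

The implication ``$\Leftarrow$'' in \eqref{CL} is false on compact spaces, because estimates on a bounded time interval do not detect killing (Example \ref{killing}). We prove \eqref{CL} as it stands on unbounded spaces, and with conservativeness added to its right side on compact ones. The left side implies conservativeness, so no weaker addition would suffice. We also recover the equivalences with the survival estimate in \cite[Theorem 2.9 and Proposition 2.11]{CL}. We do not revisit the Faber--Krahn characterization \cite[Proposition 2.8]{CL}, which our proof avoids, or the fractal examples of \cite{CL}, which use only ``$\Rightarrow$''.

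\emph{Structure of the paper.} Section \ref{sec2} lists the conditions, states the theorem and reduces it to a few implications. Appendix \ref{app} proves these in full.

\smallskip
\textsc{Notation.} Constants $c,C>0$ depend only on the constants in the hypotheses, unless stated otherwise, and may change from line to line. We write $f\asymp g$ for $cf\le g\le Cf$. The inner product and norm of $L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The space $C_0(U)$ consists of the continuous functions with compact support in $U$.

\section{Terminology and Heat Kernel Estimates}\label{sec2}

\subsection{Conditions on the space}

Throughout, $(M,d)$ is a locally compact separable metric space whose open balls $B(x,r)$ are precompact. Its diameter is $\bar R\in(0,\infty]$, and $\mu$ is a Radon measure of full support. Put $V(x,r)=\mu(B(x,r))$. We always assume \emph{volume doubling} \cond{VD}, that is, $V(x,2r)\le CV(x,r)$ for all $x$ and $r$. Then, for some $\alpha>0$,
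\begin{equation}\label{vd}
\frac{V(x,R)}{V(y,r)}\le C\Big(\frac Rr\Big)^{\alpha}\qquad(0<r\le R,\ d(x,y)\le R).
\end{equation}
Moreover, any subset of a ball of radius $r$ is covered by at most $N(\varepsilon)$ balls of radius $\varepsilon r$ centered in that subset.

A \emph{scaling function} with exponents $0<\beta_*\le\beta^*$ is a function $W:M\times[0,\infty]\to[0,\infty]$, strictly increasing from $0$ to $\infty$ in its second variable, such that
\begin{equation}\label{scale}
C_W^{-1}\Big(\frac Rr\Big)^{\beta_*}\le\frac{W(x,R)}{W(y,r)}\le C_W\Big(\frac Rr\Big)^{\beta^*}\qquad(0<r\le R<\infty,\ d(x,y)\le R).
\end{equation}
We fix such a $W$, with $W(x,\cdot)$ continuous as in \cite{CL}. We also fix a scaling function $F$, with exponents $\gamma_*\le\gamma^*$, such that for some $\iota>0$
\begin{equation}\label{WF}
W(x,r)\asymp F(x,r)V(x,r)\qquad(x\in M,\ 0<r<\iota\bar R).
\end{equation}
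All three functions are doubling in $r$, so \eqref{WF} extends to every finite $r\le\bar R$. Here and below we may decrease $\iota$, and we take $\iota\le1$.

Let $W^{-1}(x,\cdot)$ be the inverse of $W(x,\cdot)$, and abbreviate
\begin{gather*}
r_t(x)=W^{-1}(x,t),\qquad V_t(x)=V(x,r_t(x)),\qquad F_t(x)=F(x,r_t(x)),\\
\sigma_t(x,y)=\frac{W(x,d(x,y))}{t},\qquad T=\inf_{x\in M}W(x,\bar R).
\end{gather*}
Then $T\le W(x,\bar R)\le C_WT$ for all $x$. Multiplying $t$ by a fixed constant changes $r_t,V_t,F_t$ by bounded factors. We also have
\begin{align}
&F_t(x)\asymp t/V_t(x)&&\text{if }t<W(x,\bar R),\label{Ft}\\
&r_t(y)\asymp r_t(x),\quad V_t(y)\asymp V_t(x)&&\text{if }d(x,y)\le r_t(x),\label{near}\\
&V_t(x)\le C(1+\sigma_t(x,y))^{\alpha/\beta_*}V_t(y)&&\text{for all }x,y,t.\label{far}
\end{align}
The first line restates \eqref{WF}. For the others put $R=d(x,y)\vee r_t(x)$. Then $W(y,R)\asymp W(x,R)\asymp(1+\sigma_t(x,y))t$, while $W(y,r_t(y))=t$. So \eqref{scale} gives $c\le R/r_t(y)\le C(1+\sigma_t(x,y))^{1/\beta_*}$, and it remains to apply \eqref{vd}.

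The \emph{chain condition} \cond{CH} asks that, for all $x\ne y$ and $n\ge1$, there be points $x=x_0,x_1,\dots,x_n=y$ with $d(x_i,x_{i+1})\le C_{\mathrm{CH}}\,d(x,y)/n$.

\subsection{Conditions on the Dirichlet form}

Fix a regular Dirichlet form $(\E,\F)$ on $L^2(M,\mu)$. Let $L\ge0$ be its self-adjoint operator and $P_t=e^{-tL}$. Write $\E_\lambda(u,v)=\E(u,v)+\lambda(u,v)$ and $\E(u)=\E(u,u)$, and give $\F$ the norm $\E_1^{1/2}$. For a ball $B$, let $\F(B)$ be the closure of $\F\cap C_0(B)$, and let $P_t^B$ be the semigroup of the Dirichlet form $(\E,\F(B))$.

We use the following standard facts; see \cite[Sections 1.3, 1.4 and 3.2]{FOT}.
\begin{enumerate}
\item[i)] If $K$ is compact and $U\supset K$ is open, some $\chi\in\F\cap C_0(U)$ with $0\le\chi\le1$ equals $1$ on $K$.
\item[ii)] If $u\in\F$ and $a\ge0$, then $|u|$, $u\wedge a$ and $(u-a)_+$ lie in $\F$ and have energy at most $\E(u)$. Consequently
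\begin{equation}\label{markov}
\E(u\wedge v)\le\E(u)+\E(v),\qquad \E\big((u-1)_+\big)\le\E\big(u,(u-1)_+\big).
\end{equation}
For the first, write $2(u\wedge v)=u+v-|u-v|$. For the second, note that truncating $u\wedge1+\varepsilon(u-1)_+$ at height $1$ gives $u\wedge1$. Letting $\varepsilon\downarrow0$ shows that $\E(u\wedge1,(u-1)_+)\ge0$.
\item[iii)] By the spectral theorem, $t^{-1}(u-P_tu,u)\uparrow\E(u)$ as $t\downarrow0$, and
\begin{equation}\label{spec}
\E_{1/t}(P_tf)\le\frac{\|f\|^2}{t},\qquad \E_{1/t}(u-P_tu)\le2\E(u),\qquad\|LP_t\|\le\frac1{et}
\end{equation}
for $f\in L^2$ and $u\in\F$. The first two bounds also hold for $P_t^B$, with $u\in\F(B)$.
\item[iv)] On $\F\cap C_0(M)$ there is the Beurling--Deny formula
\[
\E(u)=\E^{(L)}(u)+\iint_{x\ne y}(u(x)-u(y))^2\,dj+\int u^2\,d\nu.
\]
Here $j$ is a symmetric Radon measure, $\nu$ is a Radon measure, and $\E^{(L)}$ is a non-negative form with $\E^{(L)}(u,v)=0$ whenever $u$ is constant near $\supp v$.
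\end{enumerate}

The form is \emph{local} if $j=0$, and \emph{strongly local}, written \cond{sloc}, if $j=0$ and $\nu=0$. \emph{Conservativeness} \cond{C} means that $P_t1=1$ for all $t>0$. \emph{Parabolicity} \cond{Para} means that, for each compact $K$,
\[
\inf\{\E(u):u\in\F\cap C_0(M),\ u\ge1\text{ on }K\}=0.
\]
The \emph{survival estimate} \cond{S} asks for $\varepsilon,\delta,\delta_S\in(0,1)$ such that $P_t^B1_B\ge\varepsilon$ a.e.\ on $B(x,\delta_Sr)$ whenever $B=B(x,r)$, $0<r<\bar R$ and $0<t\le\delta W(x,r)$.

\begin{definition}[Resistance estimates and Morrey inequality]
For $x\ne y$ let
\[
\mathcal R(x,y)^{-1}=\inf\{\E(u):u\in\F\cap C_0(M),\ u(x)=1,\ u(y)=0\}.
\]
Each of the following conditions asserts its inequality for some positive constants:
\begin{align*}
\cond{R_\le}&\quad\mathcal R(x,y)\le CF(x,d(x,y))&&\text{if }d(x,y)<\iota\bar R;\\
\cond{R_\ge}&\quad\mathcal R(x,y)\ge cF(x,d(x,y))&&\text{for all }x\ne y;\\
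\cond{MI}&\quad|u(x)-u(y)|^2\le CF(x,d(x,y))\E(u)&&\text{if }d(x,y)<\iota\bar R.
\end{align*}
In \cond{MI}, $u$ ranges over $\F\cap C_0(M)$. We write \cond{R} for $\cond{R_\le}+\cond{R_\ge}$.
\end{definition}

\subsection{Heat kernel estimates and resistance}

\begin{definition}[Upper and lower estimates]
Each of the following conditions asserts that $P_t$ has an everywhere defined integral kernel $p_t(x,y)$ which satisfies, for some positive constants,
\begin{align*}
\cond{UE_{exp}}&\quad p_t(x,y)\le\frac{C}{V_t(x)}\exp\big(-c\,\sigma_t(x,y)^{1/(\beta^*-1)}\big);\\
\cond{NLE}&\quad p_t(x,y)\ge\frac{c}{V_t(x)}\quad\text{if }d(x,y)<\eta\,r_t(x);\\
\cond{LE_{exp}}&\quad p_t(x,y)\ge\frac{c}{V_t(x)}\exp\big(-C\,\sigma_t(x,y)^{1/(\beta_*-1)}\big).
\end{align*}
The range of times is $0<t<W(x,\bar R)$ in \cond{NLE}, and $0<t<W(x,\bar R)\wedge W(y,\bar R)$ in the other two.
\end{definition}

The kernel that we construct is jointly continuous. When the estimates are hypotheses, we use them only almost everywhere.

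\begin{theorem}\label{main}
Let $(\E,\F)$ be a regular Dirichlet form. Assume \cond{VD}, \eqref{WF} and $\beta^*>1$.
\begin{enumerate}
\item[i)] We have
\begin{align*}
\cond{R}+\cond{sloc}\ &\Leftrightarrow\ \cond{Para}+\cond{R}+\cond{sloc}\\
&\Leftrightarrow\ \cond{UE_{exp}}+\cond{NLE}+\cond{C}.
\end{align*}
\item[ii)] If $\beta_*>1$ and \cond{CH} holds, then \cond{NLE} may be replaced by \cond{LE_{exp}}.
\end{enumerate}
If $\bar R=\infty$, then \cond{C} may be omitted in both statements.
\end{theorem}

\begin{proof}
We assemble the implications proved in Appendix \ref{app}.
\begin{itemize}
\item $\cond{R_\le}\Leftrightarrow\cond{MI}$, by Lemma \ref{morrey}.
\item $\cond{MI}+\cond{R_\ge}+\cond{sloc}\Rightarrow\cond{NLE}+\cond{C}+\cond{UE_{exp}}$, by Lemmas \ref{lower} and \ref{upper}. Under the hypotheses of ii), Lemma \ref{chain} adds \cond{LE_{exp}}.
\item By Lemma \ref{converse}, \cond{UE_{exp}} and \cond{NLE} for $t<T$ imply \cond{MI} and \cond{R_\ge}. They also imply \cond{Para} and \cond{sloc} if $\bar R=\infty$ or \cond{C} holds.
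\end{itemize}
Finally, \cond{LE_{exp}} contains \cond{NLE} for $t<T$, with $\eta=1$. So the last item also gives the converse in ii).
\end{proof}

\begin{corollary}\label{survival}
The conditions in Theorem \ref{main} are also equivalent to $\cond{MI}+\cond{S}+\cond{sloc}$.
\end{corollary}

This is proved in Appendix \ref{appS}. The next example shows that \cond{C} is needed when $\bar R<\infty$.

\begin{example}\label{killing}
Take $M=[0,1]$ with Lebesgue measure, $W(x,r)=r^2$ and $F(x,r)=r$. Volume doubling, reverse volume doubling and \cond{CH} hold. The form $\int_0^1(u')^2$ on $H^1(0,1)$ has $\mathcal R(x,y)=|x-y|$, so its kernel $p_t$ satisfies all three estimates. These concern only $t<1$. They therefore hold for $e^{-t}p_t$ too, which is the kernel of $\int_0^1((u')^2+u^2)$. The latter form is neither strongly local nor parabolic.
\end{example}

\appendix
\section{Proof Details for Section \ref{sec2}}\label{app}

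\subsection{The Morrey inequality and the two kernels}

\begin{lemma}\label{morrey}
$\cond{R_\le}\Leftrightarrow\cond{MI}$.
\end{lemma}

\begin{proof}
Applying \cond{MI} to the test functions for $\mathcal R(x,y)$ gives \cond{R_\le}. For the converse, treat $u_+$ and $u_-$ separately, so that we may assume $u\ge0$. Since $F(x,d(x,y))\asymp F(y,d(x,y))$, we may also assume $u(x)>u(y)$. Then $(u-u(y))_+/(u(x)-u(y))$ is a test function for $\mathcal R(x,y)$. Hence $|u(x)-u(y)|^2\le\mathcal R(x,y)\E(u)$.
\end{proof}

\begin{lemma}\label{kernels}
Assume \cond{MI}.
\begin{enumerate}
\item Each $u\in\F$ has a continuous version, which we always use, and this version satisfies \cond{MI}. Convergence in $\F$ implies uniform convergence on balls, and
\begin{equation}\label{point}
u(x)^2\le CF_t(x)\,\E_{1/t}(u)\qquad(0<t<W(x,\bar R)).
\end{equation}
\item There is a jointly continuous heat kernel $p_t\ge0$. The functions $k_{t,x}=p_t(x,\cdot)$ lie in $\F$ and satisfy $k_{t+s,x}=P_sk_{t,x}$ and $p_{t+s}(x,y)=(k_{t,x},k_{s,y})$. For $t<W(x,\bar R)$ and $d(x,y)<\iota\bar R$,
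\begin{equation}\label{kbounds}
\|k_{t,x}\|^2\le\frac C{V_t(x)},\qquad\|k_{t,x}-k_{t,y}\|^2\le\frac{CF(x,d(x,y))}t.
\end{equation}
\item Let $0<t<W(x,\bar R)$ and $\lambda\ge1/t$. The function
\[
g(y)=\int_0^\infty e^{-\lambda s}p_s(x,y)\,ds
\]
is continuous and lies in $\F$. It satisfies $\E_\lambda(g,v)=v(x)$ for all $v\in\F$, and $0\le g\le Ct/V_t(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $u\in\F\cap C_0(M)$ and $z\in B(x,\iota r_t(x))$ we have $u(x)^2\le2u(z)^2+CF_t(x)\E(u)$. Averaging over $z$ and using \eqref{Ft} gives \eqref{point}. For fixed $t<T$, the function $F_t$ is bounded on balls, by \eqref{Ft} and \eqref{far}. All claims now follow from the density of $\F\cap C_0(M)$ in $\F$.

(2) By (1) and \eqref{spec}, $f\mapsto P_tf(x)$ is a bounded positive functional on $L^2$ for every $t>0$. Let $k_{t,x}\ge0$ represent it. Applying \eqref{point} and \cond{MI} to $P_tf$ gives \eqref{kbounds}, the second bound for all $t>0$. Since $P_{t+s}f(x)=(k_{t,x},P_sf)$, we have $k_{t+s,x}=P_sk_{t,x}\in\F$. Define $p_t(x,y)=k_{t,x}(y)$. Then
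\[
p_{t+s}(x,y)=P_sk_{t,x}(y)=(k_{t,x},k_{s,y}).
\]
The identity $k_{t+s,x}=P_sk_{t,x}$ and the second bound in \eqref{kbounds} make $(t,x)\mapsto k_{t,x}$ continuous in $L^2$. So $p$ is jointly continuous.

(3) By (1), there is $g\in\F$ with $\E_\lambda(g,v)=v(x)$ for all $v\in\F$. Taking $v=P_sf$ shows that $k_{s,x}=(\lambda+L)P_sg$. Thus the curve $s\mapsto e^{-\lambda s}P_sg$ in $\F$, which runs from $g$ to $0$, has derivative $-e^{-\lambda s}k_{s,x}$ for $s>0$. Evaluating at $y$ and integrating gives the formula for $g(y)$, and hence $g\ge0$.

For $w=g\wedge g(x)$ we have $\E_\lambda(g,w)=g(x)=\E_\lambda(g)$. Therefore $\E_\lambda(g-w)=\E_\lambda(w)-\E_\lambda(g)\le0$, which means that $g\le g(x)$. Finally, \eqref{point} gives $g(x)^2\le CF_t(x)\E_\lambda(g)=CF_t(x)g(x)$, and \eqref{Ft} completes the proof.
\end{proof}

\subsection{From resistance to heat kernel estimates}

In this subsection we assume \cond{MI}, \cond{R_\ge} and \cond{sloc}. The first lemma is the construction of \cite[Lemma 2.4]{BCK}.

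\begin{lemma}\label{cutoff}
For every ball $B=B(x,r)$, $0<r<\infty$, there is $\phi\in\F\cap C_0(B)$ with
\[
0\le\phi\le1,\qquad\phi(x)=1,\qquad\E(\phi)\le C/F(x,r).
\]
\end{lemma}

\begin{proof}
Choose $\chi\in\F\cap C_0(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B(x,r/2)$. Let $A=\{z:r/2\le d(x,z)<r\}$. If $A$ is empty, then $\chi$ is constant near its support. So $\E(\chi)=0$, and we take $\phi=\chi$.

Otherwise $r\le2\bar R$. For $z\in A$, condition \cond{R_\ge} provides $f_z\in\F\cap C_0(M)$ with $f_z(x)=1$, $f_z(z)=0$ and $\E(f_z)\le C/F(x,r)$. By \cond{MI}, for a small fixed $\varepsilon\le\iota/2$,
\[
f_z^2\le\frac{CF(z,\varepsilon r)}{F(x,r)}\le C\varepsilon^{\gamma_*}\le\frac14\qquad\text{on }B(z,\varepsilon r).
\]
Cover $A$ by at most $N(\varepsilon)$ balls $B(z_i,\varepsilon r)$ with $z_i\in A$, and put $f=(2\min_if_{z_i}-1)_+\wedge1$. Then $f(x)=1$, $f=0$ on $A$, and $\E(f)\le C/F(x,r)$ by \eqref{markov}. Take $\phi=f\wedge\chi$. The difference $f-\phi$ vanishes on $B$, so $\E(f-\phi,\phi)=0$. Hence $\E(\phi)\le\E(f)$.
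\end{proof}

The next lemma is the main step. Its first part gives the lower estimates and its second part the upper estimate.

\begin{lemma}\label{key}
There is $\Theta\ge1$ such that the following hold whenever $B=B(x,r)$, $0<t<W(x,\bar R)$ and $\Theta t\le W(x,r)$.
\begin{enumerate}
\item $P_t1_B(x)\ge\frac12$.
\item If $0\le u\in\F$ and $\E_{1/t}(u,v)=0$ for all $v\in\F\cap C_0(B)$, then
\[
u(x)\le\tfrac12\sup_Bu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be given by Lemma \ref{cutoff}. By \eqref{point} and the scaling of $F$ and $W$, every $v\in\F$ with $\E_{1/t}(v)\le2\E(\phi)$ satisfies
\begin{equation}\label{small}
v(x)^2\le\frac{CF_t(x)}{F(x,r)}\le C\Big(\frac t{W(x,r)}\Big)^{\gamma_*/\beta^*}\le\frac14,
\end{equation}
provided $\Theta$ is large. We apply this to two functions $v$.

(1) Take $v=\phi-P_t\phi$, which is allowed by \eqref{spec}. Then $P_t1_B(x)\ge P_t\phi(x)=1-v(x)\ge\frac12$.

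(2) We may assume $\sup_Bu=1$. Take
\[
v=(u\wedge1+\phi-1)_+.
\]
Then $0\le v\le u\wedge\phi$, so $v\in\F\cap C_0(B)$. Also $v(x)=u(x)$. Since $u=u\wedge1$ on $B$, locality gives
\begin{equation}\label{loc}
\E(u\wedge1,v)=\E(u,v)=-t^{-1}(u,v)\le-t^{-1}\|v\|^2.
\end{equation}
By \eqref{markov}, $\E(v)\le\E(u\wedge1+\phi,v)$. Combining the two, we get
\[
\E_{1/t}(v)\le\E(\phi,v)\le\E(\phi)^{1/2}\,\E_{1/t}(v)^{1/2}.
\]
Thus $\E_{1/t}(v)\le\E(\phi)$, and \eqref{small} gives $u(x)=v(x)\le\frac12$.

The first equality in \eqref{loc} applies locality to $f=(u-1)_+$, whose support need not be compact. To justify it, take $f_n\in\F\cap C_0(M)$ converging to $f$ in $\F$. Then $\varepsilon_n=\sup_B|f_n|\to0$. The functions $(f_n-\varepsilon_n)_+$ have compact support and vanish on $B$. They are bounded in $\F$ and converge to $f$ in $L^2$, hence weakly in $\F$. So $\E(f,v)=\lim_n\E((f_n-\varepsilon_n)_+,v)=0$.
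\end{proof}

\begin{lemma}\label{lower}
Conditions \cond{NLE} and \cond{C} hold.
\end{lemma}

\begin{proof}
Let $0<t<W(x,\bar R)$ and $B=B(x,r_{\Theta t}(x))$. Since $\|k_{t,x}\|^2\le\|k_{t/2,x}\|^2=p_t(x,x)$, Lemma \ref{key}(1) gives
\[
\tfrac14\le(k_{t,x},1_B)^2\le p_t(x,x)\mu(B)\le Cp_t(x,x)V_t(x).
\]
If $\eta\le\iota$ and $d(x,y)<\eta r_t(x)$, then \eqref{kbounds} and \eqref{Ft} give
\[
|p_t(x,x)-p_t(x,y)|\le\|k_{t/2,x}\|\,\|k_{t/2,x}-k_{t/2,y}\|\le\frac{C\eta^{\gamma_*/2}}{V_t(x)}.
\]
A small $\eta$ now yields \cond{NLE}.

Next let $r\to\infty$ in \eqref{small}, with $v=\phi-P_t\phi$. This shows that $P_t1(x)\ge P_t\phi(x)\to1$. So $P_t1=1$ for $t<T$, and then for all $t$ by the semigroup property.
\end{proof}

\begin{lemma}\label{upper}
Condition \cond{UE_{exp}} holds.
\end{lemma}

\begin{proof}
Fix $x,y$ and $0<t<W(x,\bar R)\wedge W(y,\bar R)$. Write $D=d(x,y)$, $\sigma=\sigma_t(x,y)$ and $q(s)=p_s(x,y)$.

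\textbf{Step 1. Bounds in time.} For $s\ge t$ we have $q(s)=(P_{s-t/2}k_{t/4,x},k_{t/4,y})$. By \eqref{spec}, \eqref{kbounds} and \eqref{far},
\begin{equation}\label{time}
0\le q(s)\le H,\qquad|q'(s)|\le\frac Ht,\qquad\text{where }H=\frac{C(1+\sigma)^{\alpha/(2\beta_*)}}{V_t(x)}.
\end{equation}
Put
\[
n=\bigg\lfloor\Big(\frac{\sigma}{4\Theta C_W^2}\Big)^{1/(\beta^*-1)}\bigg\rfloor.
\]
If $n<4$, then $\sigma\le C$, and $q(t)\le H$ is the required estimate. So assume $n\ge4$. Let $\lambda=n/(4t)$, and let $g$ be the function of Lemma \ref{kernels}(3).

\textbf{Step 2. Decay of $g$.} Put $r=D/n$. For $z\in B(y,D)$, by \eqref{scale} and the choice of $n$,
\[
W(z,\bar R)>W(z,r)\ge C_W^{-2}n^{-\beta^*}\sigma t\ge\frac{4\Theta t}n=\frac\Theta\lambda.
\]
Let $m_i=\sup\{g(z):d(y,z)\le ir\}$. If $0\le i<n$ and $d(y,z)\le ir$, then $B(z,r)$ lies in $B(y,(i+1)r)$, which does not contain $x$. Hence $\E_\lambda(g,v)=v(x)=0$ for $v\in\F\cap C_0(B(z,r))$. Lemma \ref{key}(2), applied to $B(z,r)$ at time $1/\lambda$, gives $m_i\le m_{i+1}/2$. Therefore
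\begin{equation}\label{decay}
g(y)=m_0\le2^{-n}m_n\le\frac{C2^{-n}t}{V_t(x)}.
\end{equation}

\textbf{Step 3. From $g$ to $p_t$.} Put $h=tq(t)/H$, so that $h\le t$. By \eqref{time}, $q(t+s)\ge q(t)-Hs/t$ for $s\ge0$. Hence
\[
g(y)\ge e^{-2\lambda t}\int_0^h\Big(q(t)-\frac{Hs}t\Big)ds=e^{-n/2}\,\frac{t\,q(t)^2}{2H}.
\]
Comparing this with \eqref{decay}, we obtain
\[
p_t(x,y)^2\le\frac{C(1+\sigma)^{\alpha/(2\beta_*)}}{V_t(x)^2}\Big(\frac{\sqrt e}2\Big)^n.
\]
Here $\sqrt e<2$ and $n\ge c\,\sigma^{1/(\beta^*-1)}$. The exponential absorbs the power of $1+\sigma$, and \cond{UE_{exp}} follows.
\end{proof}

\begin{lemma}\label{chain}
If $\beta_*>1$ and \cond{CH} holds, then \cond{LE_{exp}} holds.
\end{lemma}

\begin{proof}
By \cond{NLE} we may assume $x\ne y$. Let $t<W(x,\bar R)$ and $\sigma=\sigma_t(x,y)$. We choose a small $\varepsilon\in(0,1)$ and then a large $N>C_W$. Put
\[
n=\big\lceil N(1+\sigma^{1/(\beta_*-1)})\big\rceil,\qquad s=t/n<T,\qquad R=C_{\mathrm{CH}}\,d(x,y)/\varepsilon.
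\]
Let $x_0,\dots,x_n$ be the chain given by \cond{CH}. Since $d(x,x_i)\le R$, \eqref{scale} gives $W(x_i,R/n)\le C_\varepsilon n^{-\beta_*}\sigma t\le s$ when $N$ is large. Thus $d(x_i,x_{i+1})\le\varepsilon R/n\le\varepsilon r_s(x_i)$.

Let $B_i=B(x_i,\varepsilon r_s(x_i))$. For $z\in B_i$ and $z'\in B_{i+1}$, \eqref{near} gives $d(z,z')\le C\varepsilon r_s(z)$, with $C$ independent of $\varepsilon$ and $N$. Choose $\varepsilon$ so that $C\varepsilon<\eta$. Then \cond{NLE}, \eqref{near} and \cond{VD} give $p_s(z,z')\ge c/\mu(B_i)$. Restricting the semigroup identity to $B_1\times\dots\times B_{n-1}$, we obtain
\[
p_t(x,y)\ge\frac{c^n}{\mu(B_0)}\ge\frac{c^n}{V_t(x)}.
\]
By the choice of $n$, this is \cond{LE_{exp}}.
\end{proof}

\subsection{From heat kernel estimates to resistance}

\begin{lemma}\label{converse}
Suppose that \cond{UE_{exp}} and \cond{NLE} hold for $0<t<T$. Then \cond{MI} and \cond{R_\ge} hold, and the form is local. If moreover $\bar R=\infty$ or \cond{C} holds, then so do \cond{Para} and \cond{sloc}.
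\end{lemma}

\begin{proof}
\textbf{Step 1. The Morrey inequality.} Let $u\in\F\cap C_0(M)$, and write $u_B$ for its mean over a ball $B$. Take $B=B(x,r)$ with $r<2\iota\bar R$, and put $t=W(x,\Lambda r)$. By \eqref{near}, we can fix $\Lambda\ge1$ so that $\eta r_t(z)\ge2r$ for all $z\in B$. We then decrease $\iota$ so that $t<T$. Now \cond{NLE} gives $p_t\ge c/\mu(B)$ on $B\times B$. Since $P_t1\le1$,
\[
\iint(u(z)-u(z'))^2p_t(z,z')\,d\mu(z)\,d\mu(z')\le2(u-P_tu,u)\le2t\E(u).
\]
So for each ball $B'\subset B$ of radius $r/2$,
\begin{align*}
|u_{B'}-u_B|^2&\le\frac C{\mu(B)^2}\iint_{B\times B}(u(z)-u(z'))^2\,d\mu(z)\,d\mu(z')\\
&\le\frac{Ct\,\E(u)}{\mu(B)}\le CF(x,r)\E(u).
\end{align*}
Let $0<D=d(x,y)<\iota\bar R$. For $w=x$ and for $w=y$, apply this bound along the sequence $B(x,2D)\supset B(w,D)\supset B(w,D/2)\supset\cdots$. As $u$ is continuous,
\[
|u(w)-u_{B(x,2D)}|\le C\sum_{i\ge0}2^{-i\gamma_*/2}\big(F(x,D)\E(u)\big)^{1/2}.
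\]
Adding the two estimates gives \cond{MI}.

\textbf{Step 2. The lower resistance bound.} Lemma \ref{kernels} now provides a continuous kernel, which agrees with the given one almost everywhere for each $t$. If $(x',y')$ is close enough to $(x,y)$, then $r_t(x')\asymp r_t(x)$, $V_t(x')\asymp V_t(x)$ and $\sigma_t(x',y')\ge c\,\sigma_t(x,y)$. Taking limits, we see that for $t<T$ the continuous kernel satisfies \cond{UE_{exp}} and $p_t(x,x)\ge c/V_t(x)$ at all points. We use this kernel from now on.

Fix $x$ and a finite $r\in(0,\bar R]$. Put $t=\delta W(x,r)$ with $\delta<1/C_W$, so that $t<T$, and let $u=k_{t,x}/p_t(x,x)$. Outside $B(x,r)$ we have
\[
u\le C\exp\big(-c\,\delta^{-1/(\beta^*-1)}\big)\le\tfrac12
\]
for a small fixed $\delta$. So $\phi_r=(2u-1)_+$ lies in $\F\cap C_0(M)$, equals $1$ at $x$ and vanishes outside $B(x,r)$. By \eqref{spec}, $\E(k_{t,x})\le2\|k_{t/2,x}\|^2/t=2p_t(x,x)/t$. Hence
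\begin{equation}\label{phir}
\E(\phi_r)\le\frac8{t\,p_t(x,x)}\le\frac{CV_t(x)}t\le\frac C{F(x,r)}.
\end{equation}
The choice $r=d(x,y)$ gives \cond{R_\ge}.

\textbf{Step 3. Locality.} Let $u,v\in\F\cap C_0(M)$ be non-negative, with disjoint supports. On $\supp u\times\supp v$, for small $t$, we have $\sigma_t(x,y)\ge c/t$ and $V_t(x)\ge ct^{\alpha/\beta_*}$, with $c$ depending on the supports. By \cond{UE_{exp}}, $p_t/t\to0$ uniformly on this set. Therefore
\[
2\iint u(x)v(y)\,dj=-\E(u,v)=\lim_{t\downarrow0}t^{-1}(u,P_tv)=0,
\]
and $j=0$.

\textbf{Step 4. Parabolicity and strong locality.} Suppose $\bar R=\infty$. By \cond{MI} and \eqref{phir},
\[
|1-\phi_r(y)|^2\le CF(x,d(x,y))/F(x,r).
\]
So $2\phi_r\ge1$ on any given compact set when $r$ is large, while $\E(2\phi_r)\to0$. This is \cond{Para}. Suppose instead that $\bar R<\infty$ and \cond{C} holds. Then $M$ is compact, $1\in\F\cap C_0(M)$, and $\E(1)=\lim_{t\downarrow0}t^{-1}(1-P_t1,1)=0$. Again \cond{Para} holds.

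Finally, $\nu(K)\le\E(u)$ whenever $u\in\F\cap C_0(M)$ and $u\ge1$ on the compact set $K$. Thus \cond{Para} forces $\nu=0$, which together with Step 3 gives \cond{sloc}.
\end{proof}

\subsection{Proof of Corollary \ref{survival}}\label{appS}

\begin{proof}
By Lemma \ref{morrey}, it suffices to show that $\cond{S}\Leftrightarrow\cond{R_\ge}$ under \cond{MI} and \cond{sloc}.

Assume \cond{S}. Given $x\ne y$, put $r=d(x,y)/2$, $B=B(x,r)$, $t=\delta W(x,r)$ and $u=P_t^B1_B\in\F(B)$. By Lemma \ref{kernels}(1), $u$ is continuous and vanishes outside $B$. By \cond{S}, $u(x)\ge\varepsilon$. By \eqref{spec} and \eqref{WF}, $\E(u)\le\mu(B)/t\le C/F(x,d(x,y))$. The test function $u/u(x)$ gives \cond{R_\ge}.

Assume \cond{R_\ge}. Let $B=B(x_0,r)$ with $r<\bar R$, and let $x\in B(x_0,r/2)$. For a small fixed $\delta$, every $t\le\delta W(x_0,r)$ satisfies $\Theta t\le W(x,r/2)$. Let $\phi\in\F(B)$ be the function of Lemma \ref{cutoff} for the ball $B(x,r/2)$. By \eqref{spec}, estimate \eqref{small} for this ball applies to $v=\phi-P_t^B\phi$. Hence $P_t^B1_B(x)\ge P_t^B\phi(x)\ge\frac12$, which is \cond{S} with $\varepsilon=\delta_S=\frac12$.
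\end{proof}

\end{document}
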